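\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\pp}[1]{\par\bigskip\noindent{\bf #1}\ \ }
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\oD}{\overline D}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\LARGE The Exponentiation Threshold\\[4pt] for Free Vector Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{quote}
{\bf Abstract.} Let $s_1,\dots,s_n$ $(n\geq2)$ be a semicircular system and $N$ the number operator. The infinitesimal trace-preserving deformations lying in the domain of $N^\sigma$ all come from one-parameter automorphism groups of $L(F(n))$ if and only if $\sigma\geq 7/2$. Below this exponent both existence and uniqueness of the group fail. The counterexamples are bounded and have free difference quotients in every $L^p$, $p<\infty$, so the free analogue of the DiPerna--Lions theorem is false.
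\end{quote}

\setcounter{section}{-1}
\section{Introduction}

A trace-preserving vector field at a semicircular system $s_1,\dots,s_n$ is a selfadjoint $n$-tuple $K$ in $L^2$ which is orthogonal to all cyclic gradients. It defines an antisymmetric derivation $D_K$ on polynomials, with $D_Ks_j=K_j$. In [15] Voiculescu asked which of these derivations exponentiate to automorphism groups. His main theorem [15, 7.12] says that the polynomial fields are dense, that they exponentiate, and that their flows preserve $C^*(s_1,\dots,s_n)$. His argument uses analytic vectors, and it also covers power series of large radius of convergence.

We find the amount of smoothness which is really needed. Let $E_m(K)$ be the $L^2$-distance from $K$ to the polynomial fields of degree at most $m$. For the fields treated in [15] it decreases exponentially. We show that exponentiation and invariance of the $C^*$-algebra hold as soon as
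\[
E_m(K)=O(m^{-7/2}).
\]
In the other direction we construct, for each $n\geq2$, two fields with
\[
E_m(K)=O(m^{-7/2}(\log m)^{13}).
\]
The first generates a semigroup of non-surjective endomorphisms and is the velocity of no automorphism group. The second is the velocity of two different automorphism groups. In the Sobolev scale of the number operator this settles the question, endpoint included. We do not determine the best power of the logarithm.

Polynomial flows have since been used by Shlyakhtenko to estimate free entropy dimension [13], and they are a basic tool in the recent isomorphism theorems for free group factors [10] and semicircular $C^*$-algebras [14]. The space of polynomial fields is studied further in [8]. Jekel, Li and Shlyakhtenko [9] construct flows of non-analytic fields. Their fields are smooth functions of tuples in arbitrary tracial von Neumann algebras, whereas our hypothesis involves only $L^2$-norms at the given system. In [16, \S8] the property of generating an automorphism group is suggested as a boundary condition for the free Euler equations. We know of no earlier trace-preserving field at a semicircular system for which this property was shown to fail. In the commutative theory, bounded divergence-free fields may have several flows (Aizenman [1]), but one derivative in $L^1$ restores existence and uniqueness (DiPerna--Lions [6]). Our examples have one free derivative in all $L^p$, $p<\infty$.

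Several ideas come from elsewhere. The positive result is a commutator argument in the tradition of Nelson's theorem [12, X.5], combined with the loss of regularity familiar for log-Lipschitz flows [3]. That a very small field can turn a long word through a definite angle is the mechanism of [10] and [14]. Here we amplify this effect by localizing at the edges of the spectrum of $s_1$. Endomorphism semigroups arising from a maximal symmetric operator go back to Powers [11], and the example of non-uniqueness is modelled on a limit-circle Jacobi matrix [2].

There are five sections after this one. Section 1 fixes notation and gives two lemmas on antisymmetric operators. Section 2 proves the exponentiation theorem. Section 3 computes the derivations of certain fields which leave $s_1$ fixed. In section 4 we attach such a field to an infinite band matrix and estimate it. Section 5 transfers properties of the matrix to the derivation, and ends with the main result, Theorem 5.5, and a remark on generic fields.

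\section{Preliminaries}

\subsection{Fock space}

Let $2\leq n<\infty$ and $M=W^*(s_1,\dots,s_n)$, with trace $\tau$. We identify $L^2=L^2(M,\tau)$ with the full Fock space, so that $s_j=\ell_j+\ell_j^*$. It has an orthonormal basis $e_w$ indexed by words in $1,\dots,n$, and the span of this basis is the algebra $\cP$ of polynomials in the $s_j$. If $\bar w$ is the reversed word, then $e_w^*=e_{\bar w}$. Products and free difference quotients are given by
\begin{equation}
e_{ui}\,e_{jv}=e_{uijv}+\delta_{ij}\,e_u\,e_v,\qquad
\partial_je_w=\sum_{w=ujv}e_u\ot e_v . \tag{1}
\end{equation}
The first is Wick's formula and the second is [15, 7.2].

The number operator is $Ne_w=|w|e_w$. We write $H^\sigma$ for the domain of $N^\sigma$, and also for the $n$-tuples with entries in it. The component of degree $m$ of a vector or an $n$-tuple $K$ is $K^{(m)}$, so that $E_m(K)^2=\sum_{k>m}|K^{(k)}|_2^2$. If $f$ has degree $a$ and $x\in\cP\ot\cP$ has bidegree $(a,b)$, then
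\begin{equation}
\|f\|\leq(a+1)|f|_2,\qquad \|x\|_{M\bar\ot M^{op}}\leq(a+1)(b+1)|x|_2 \tag{2}
\end{equation}
(see [5], [4]). Indeed, the expansion $e_w=\sum_{w=uv}\ell_u\ell_{\bar v}^*$ splits these operators into $a+1$, respectively $(a+1)(b+1)$, amplifications of matrices whose Hilbert--Schmidt norm is the given $L^2$-norm. In particular $H^\sigma\subset C^*(s_1,\dots,s_n)$ for $\sigma>3/2$. The letter $C$ denotes constants which may change from line to line.

\subsection{Vector fields and their flows}

For $K\in(L^2)^n$ let $D_K:\cP\to L^2$ be the derivation with $D_Ks_j=K_j$. Let $\cV$ be the closed real subspace of those $K=K^*$ for which $\tau\circ D_K=0$. This is the orthogonal of the cyclic gradients. We use the following results of [15, 3.4, 3.8, 3.9, 7.5]. If $K\in\cV$, then $D_K$ is antisymmetric and each $K^{(m)}$ is in $\cV$. If moreover $K$ is polynomial, then $K$ {\it exponentiates}, which means that the closure $\oD_K$ is skew-adjoint and the unitaries $\exp(t\oD_K)$ restrict to automorphisms of $M$.

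A one-parameter automorphism group $(\alpha_t)$ of $M$ has {\it velocity} $K$ if $t^{-1}(\alpha_t(s_j)-s_j)\to K_j$ in $L^2$ for each $j$. By the Leibniz rule, this says that its generator on $L^2$ is a skew-adjoint extension of $D_K$.

Call a densely defined antisymmetric operator $X$ {\it forward complete} if $t-X$ has dense range for one, hence every, $t>0$. Equivalently, $\overline X$ generates a semigroup of isometries. Thus $X$ is essentially skew-adjoint iff both $X$ and $-X$ are forward complete. Forward completeness passes to direct sums and summands, to bounded antisymmetric perturbations, and to $X\ot1+1\ot X'$ on the algebraic tensor product of the domains. For these facts and the Trotter--Kato theorem see [7].

\pp{Lemma.} {\it Let $K\in\cV$ and assume $D_K$ is forward complete. Then the $\exp(t\oD_K)$, $t\geq0$, restrict to trace-preserving unital endomorphisms $\alpha_t$ of $M$.

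{\rm a)} If $\oD_K$ is skew-adjoint, then $K$ exponentiates, and exactly one automorphism group has velocity $K$.

{\rm b)} Otherwise no $\alpha_t$ with $t>0$ is onto, and no automorphism group has velocity $K$.}

\medskip{\bf Proof.} The derivations of the polynomial fields $\sum_{k\leq m}K^{(k)}$ converge to $D_K$ pointwise on $\cP$. By Trotter--Kato their exponentials converge strongly to $\exp(t\oD_K)$ for $t\geq0$. Since multiplication is $L^2$-continuous on bounded sets, a pointwise $L^2$-limit of trace-preserving automorphisms is a trace-preserving endomorphism. As $1-\oD_K$ is onto, $\oD_K$ has no proper antisymmetric extension. Finally, if one isometry $\exp(t\oD_K)$ with $t>0$ is onto, then all are, and $\oD_K$ is skew-adjoint. \qed

\subsection{Logarithmic cutoffs}

Let $\Lambda\geq1$ be a selfadjoint operator and $\cD$ a dense subspace spanned by eigenvectors of $\Lambda$. For $R\geq2$ put $\chi_R(\lambda)=\max(0,1-\log\lambda/\log R)$.

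\pp{Lemma.} {\it {\rm a)} Suppose $X$ maps each eigenspace $\ker(\Lambda-\lambda)$ into $\ker(\Lambda-\lambda-\Delta)$, with norm at most $c\min(\lambda,\lambda+\Delta)$ when both are nonzero. Then
\[
\|[\chi_R(\Lambda),X]\|\leq c\,\min(|\Delta|,R)/\log R .
\]

{\rm b)} Let $B$ and $L$ be antisymmetric on $\cD$. Assume that $B$ preserves the eigenspaces of $\Lambda$, that $L$ is bounded on the part of $\cD$ where $\Lambda\leq R$ for each $R$, and that $c=\sup_R\|[\chi_R(\Lambda),L]\|<\infty$. If $B$ is forward complete, so is $B+L$.}

\medskip{\bf Proof.} a) Let $1\leq\lambda<\lambda'$. If $\lambda\geq R$ then $\chi_R(\lambda)=\chi_R(\lambda')$. Otherwise
\[
\lambda\,(\chi_R(\lambda)-\chi_R(\lambda'))\log R
=\lambda\log\frac{\min(\lambda',R)}{\lambda}\leq\min(\lambda'-\lambda,R).
\]

b) Let $t>c$ and let $g$ be orthogonal to $(t-B-L)\cD$. Put $\psi=\chi_R(\Lambda)^{1/2}$ and let $Y$ be the bounded extension of $L\psi$. Testing against $\psi f$, $f\in\cD$, we find that $\psi g$ is in the domain of $B^*$ and $(t-B^*)\psi g=Y^*g$. The operator $B^*$ generates a contraction semigroup, so it is dissipative. The real part of $Y\psi$ is $\frac12[L,\chi_R(\Lambda)]$. Hence
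\[
t|\psi g|^2\leq\re\la g,Y\psi g\ra\leq \tfrac c2|g|^2 .
\]
Letting $R\to\infty$ gives $g=0$. \qed

\section{Exponentiating fields of finite smoothness}

\pp{2.1} Fix $K\in\cV$ and define a function on nonempty words by $\kappa(jz)=\la K_j,e_z\ra$. Let $\rho$ move the first letter of a word to the end. For words $x\neq\emptyset$ and $y$ put
\[
T(x,y)=\sum_{0\leq i<|x|}\kappa(\rho^i(\bar xy)).
\]
For $a,b\geq1$ let $T_{a,b}$ be the operator from degree $a$ to degree $b$ with $T_{a,b}e_x=\sum_{|y|=b}T(x,y)e_y$. Let $D_{a,b}=\sum_{p\geq0}1^{\ot p}\ot T_{a,b}\ot1$ be the sum of its actions on all subwords of length $a$.

\pp{2.2 Proposition.} {\it On $\cP$ we have $D_K=\sum_{a,b\geq1}D_{a,b}$. With $m=a+b-1$, the norm of $D_{a,b}$ from degree $p+a$ to degree $p+b$ is at most}
\begin{equation}
(p+1)\min(a,b)\,|K^{(m)}|_2 . \tag{3}
\end{equation}

{\bf Proof.} By (1), $D_Ke_w=\sum_{w=u_0jv_0}\sum_z\kappa(jz)\,e_{u_0}e_ze_{v_0}$. Wick's formula expands $e_{u_0}e_ze_{v_0}$ as a sum over the factorizations
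\[
u_0=ux',\qquad v_0=x''v,\qquad z=\bar x'y\bar x'' .
\]
The corresponding term is $e_{uyv}$ if $y\neq\emptyset$, and is the product $e_ue_v$ if $y=\emptyset$. If $x=x'jx''$ then $jz=\rho^{|x''|}(\bar xy)$. Therefore
\[
D_Ke_w=\sum_{w=uxv,\ x\neq\emptyset}\Big(T(x,\emptyset)\,e_ue_v+\sum_{y\neq\emptyset}T(x,y)\,e_{uyv}\Big).
\]
Applying $\tau$ and using induction on $|w|$ we get $T(w,\emptyset)=0$ for all $w$. This proves the formula for $D_K$.

It also shows that the sum of $\kappa$ over all $a+b$ rotations of $\bar xy$ is zero. Hence the matrix $T_{a,b}$, which is a sum of $a$ rearrangements of the coefficients of $K^{(m)}$, is also minus the sum of the other $b$. Its Hilbert--Schmidt norm is thus at most $\min(a,b)|K^{(m)}|_2$. A word of length $p+a$ has $p+1$ subwords of length $a$, and (3) follows. \qed

\pp{2.3} Assume for the rest of this section that $E_m(K)=O(m^{-7/2})$. By Cauchy--Schwarz, $\sum_{2^i\leq m<2^{i+1}}|K^{(m)}|_2\leq C2^{-3i}$. Consequently
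\begin{equation}
\Sigma(R):=\sum_{m\geq1}m^2\min(m,R)\,|K^{(m)}|_2\leq C\log R\qquad(R\geq2). \tag{4}
\end{equation}

\pp{Lemma.} {\it Let $\Lambda_R=\min(N+1,R)$. There is $C_0>0$ such that for $R\geq2$, $0\leq\sigma\leq2$ and $f$ in the domain of $\oD_K$,}
\[
|\re\la\oD_Kf,\Lambda_R^{2\sigma}f\ra|\leq C_0\,\la\Lambda_R^{2\sigma}(\log\Lambda_R)f,f\ra .
\]

{\bf Proof.} Since $\Lambda_R$ is bounded, we may take $f\in\cP$. Put $\lambda_k=\min(k+1,R)$ and $g_k=\lambda_k^\sigma|f^{(k)}|_2$. Twice the left side is $|\la[\Lambda_R^{2\sigma},D_K]f,f\ra|$. By 2.2 this commutator has one term for each $(a,b,p)$, joining the degrees $k=p+a$ and $k'=p+b$. Suppose $a\leq b$, the other case being symmetric. The ratio $\theta=\lambda_{k'}/\lambda_k$ satisfies $1\leq\theta\leq k'/k\leq b/a$, so
\[
\theta^\sigma-\theta^{-\sigma}\leq\theta^2-\theta^{-2}\leq4\theta(\theta-1)\leq4\,\frac ba\cdot\frac{b-a}{k}.
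\]
By (3) and $p+1\leq k$, the term is at most
\[
4m^2|K^{(m)}|_2\,g_kg_{k'}\leq2m^2|K^{(m)}|_2\,(g_k^2+g_{k'}^2).
\]
It vanishes unless $\min(a,b)\leq\min(\lambda_k,\lambda_{k'})$. So for given $m$, a given degree $k\geq1$ occurs in at most $4\min(m,\lambda_k)$ nonzero terms, and degree $0$ does not occur. The total coefficient of $g_k^2$ is at most $8\Sigma(\lambda_k)\leq C\log\lambda_k$. \qed

\pp{2.4 Theorem.} {\it Let $K\in\cV$ and $E_m(K)=O(m^{-7/2})$, for instance $K\in\cV\cap H^{7/2}$. Then $K$ exponentiates, and $\alpha_t=\exp(t\oD_K)$ is the only automorphism group with velocity $K$. This group leaves $C^*(s_1,\dots,s_n)$ invariant, and $t^{-1}(\alpha_t(s_j)-s_j)\to K_j$ in operator norm.}

\medskip{\bf Proof.} We use Lemma 1.3 with $\Lambda=N+1$ and $\cD=\cP$. For each $m$ there are $m$ pairs $(a,b)$, and they satisfy $\min(a,b)\leq m$ and $|a-b|\leq m$. Part a), together with (3) and (4), gives
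\[
\|[\chi_R(\Lambda),D_K]\|\leq\Sigma(R)/\log R\leq C .
\]
Part b), with $B=0$ and $L=\pm D_K$, shows that $\oD_K$ is skew-adjoint. So Lemma 1.2a) applies.

By Lemma 2.3, the function $|\Lambda_R^{2-C_0t}\alpha_{\pm t}(s_j)|_2^2$ has nonpositive derivative for $0\leq t\leq2/C_0$. Letting $R\to\infty$ we obtain $\alpha_t(s_j)\in H^{7/4}\subset C^*(s_1,\dots,s_n)$ for $|t|\leq1/(4C_0)$. By the group law the $C^*$-algebra is invariant for all $t$. Also $K_j\in H^3$ belongs to the $C^*$-algebra, and
\[
\alpha_t(s_j)-s_j=\int_0^t\alpha_u(K_j)\,du .
\]
This gives $\|\alpha_t(s_j)-s_j\|\leq|t|\,\|K_j\|$, so the action on the $C^*$-algebra is point-norm continuous. The integrand is therefore norm continuous, which proves the last assertion. \qed

\section{Vector fields which fix $s_1$}

\pp{3.1} From here until 5.4 we take $n=2$. Let $\cE=L^2((0,\pi),\nu)$, where $d\nu=\frac2\pi\sin^2\theta\,d\theta$. Writing $s_1=2\cos\theta$ identifies $L^2(W^*(s_1))$ with $\cE$, and $e_1^{\ot k}$ with $\sin((k+1)\theta)/\sin\theta$. Cutting words at each letter $2$ gives
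\[
L^2=\bigoplus_{p\geq1}\cE^{\ot p}.
\]
From now on $\ot$ refers to this decomposition. We call the factors {\it slots}. The {\it gap} between two adjacent slots stands for a letter $2$. The involution reverses the slots and takes complex conjugates.

Let $A$ be the restriction of $N+1$ to $\cE$. On $\cE^{\ot p}$ the operator $N+1$ is the sum of the copies of $A$ in the $p$ slots. The reflection $\theta\mapsto\pi-\theta$ commutes with $A$, and
\begin{equation}
|A^4f|_2^2=\frac2\pi\int_0^\pi\Big|\frac{d^4}{d\theta^4}(f\sin\theta)\Big|^2d\theta\qquad(f\in C_c^\infty(0,\pi)). \tag{5}
\end{equation}

Functions of $s_1$ act on the first slot, and
\[
s_2(f_1\ot\dots\ot f_p)=1\ot f_1\ot\dots\ot f_p+\nu(f_1)\,f_2\ot\dots\ot f_p ,
\]
where a tensor with no slots is read as $0$. By induction on $p$, an elementary tensor of bounded functions is a polynomial in $s_2$, the $f_i$ and integrals of their products. In particular it lies in $M$. The same induction gives
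\begin{align}
(f_1\ot\dots\ot f_p)(g_1\ot\dots\ot g_q)&=f_1\ot\dots\ot f_pg_1\ot\dots\ot g_q \notag\\
&\quad+\nu(f_pg_1)\,(f_1\ot\dots\ot f_{p-1})(g_2\ot\dots\ot g_q). \tag{6}
\end{align}
If $K=(0,\kappa)$ with $\kappa\in L^2$, and the $f_i$ are polynomials in $s_1$, then by (1)
\begin{equation}
D_K(f_1\ot\dots\ot f_p)=\sum_{1\leq i<p}(f_1\ot\dots\ot f_i)\,\kappa\,(f_{i+1}\ot\dots\ot f_p). \tag{7}
\end{equation}
The right side makes sense for bounded $f_i$. It is $L^2$-continuous in $\kappa$, and also under bounded almost everywhere convergence of the $f_i$. So for $K\in\cV$ all elementary tensors of bounded functions are in the domain of $\oD_K$, and (7) computes $\oD_K$ on them.

\pp{3.2} Let $\xi=z_1\ot\dots\ot z_p$ with $z_x$ real and bounded, and regard the indices as points on a circle. Put $\xi_x=z_x\ot z_{x+1}\ot\dots\ot z_{x-1}$. Attach to the gap before the slot $x$ a real number $\gamma_x$, its {\it charge}, and assume $\sum_x\gamma_x=0$. For $x\neq y$ let $\gamma(y,x)=\gamma_{y+1}+\dots+\gamma_x$ be the charge of the arc from $y$ to $x$. Define a bounded operator $T_{xy}$ by
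\begin{align*}
T_{xy}(f\ot F\ot f')={}&\gamma(y,x)\,\la F,z_{x-1}\ot z_{x-2}\ot\dots\ot z_{y+1}\ra\\
&\cdot\,fz_x\ot z_{x+1}\ot\dots\ot z_{y-1}\ot z_yf' .
\end{align*}
Here $f,f'\in\cE$, and $F$ is a scalar if $x=y+1$. Thus $T_{xy}$ multiplies the two end slots by $z_x$ and $z_y$, and between them it exchanges one arc of the circle for the other. For such an operator $T$ we write $\widehat T=\sum1\ot T\ot1$ for the sum of its actions on all strings of consecutive slots of the right length.

\pp{Lemma.} {\it If $K=(0,\sum_x\gamma_x\xi_x)$, then the operator {\rm(7)} equals $\sum_{x\neq y}\widehat T_{xy}$. In particular $\tau\circ D_K=0$.}

\medskip{\bf Proof.} Insert $\xi_v$ in (7) and expand both products by (6). Some initial slots $z_v,\dots,z_{x-1}$ of $\xi_v$ are integrated against $f_i,f_{i-1},\dots$, and some final slots $z_{v-1},\dots,z_{y+1}$ against $f_{i+1},f_{i+2},\dots$. The slots $z_x,\dots,z_y$ remain.

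If $x\neq y$, the resulting term is the one in the definition of $T_{xy}$, with $\gamma_v$ in place of $\gamma(y,x)$. When $x$, $y$ and the string of integrated $f$'s are fixed, $v$ runs through $y+1,\dots,x$. So these terms add up to $\widehat T_{xy}$.

If $x=y$, we stop expanding. What is left is $\gamma_v$ times a product of integrals times a product $(\cdots\ot f)\,z_x\,(f'\ot\cdots)$ in $M$. When $x$ and the string of integrated $f$'s are fixed, only $\gamma_v$ depends on $v$, and $v$ runs through the whole circle. So these terms cancel.

All surviving terms have at least two slots, and so have trace zero. \qed

\medskip By linearity, the lemma also holds when $\xi$ is a real linear combination of elementary tensors of the same length.

\section{The vector field of a band matrix}

\pp{4.1 Colours.} We describe subsets of $(0,\pi/2)$, and always adjoin their mirror images under $\theta\mapsto\pi-\theta$. For $k\geq2$ let $Q_k=(2^{-k},2^{1-k})$. Choose pairwise disjoint intervals $U_k,G_k,Z_k$ $(k\geq2)$ in $(1/2,3/2)$, each of length $k^{-2}/3$. These sets, and the complement of their union, are the {\it colours}. The {\it level} of an integer $l\geq0$ is $k(l)=2+\lfloor l/2\rfloor$.

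Fix real $q,h\in C_c^\infty(1,2)$ with $0\leq q\leq1$, $h\neq0$ and $qh=h$. Let $q_k(\theta)=q(2^k\theta)$. By a {\it bump} on an interval we mean the affine transplant of $h$ to that interval, normalized in $\cE$. Take the following bumps:
\begin{itemize}
\item $h_k$ on $Q_k$, so that $q_kh_k=h_k$;
\item $u_k$ on $U_k$;
\item $g_{k,i}$ $(1\leq i\leq k^{12})$ on the $k^{12}$ equal parts of $G_k$;
\item $c_l$, for the two integers $l$ of level $k$, on the two halves of $Z_k$.
\end{itemize}
The $c_l$ are extended to $(0,\pi)$ as odd functions under the reflection, and all the other functions as even ones.

Put ${\rm ht}(f)=\|f\|_\infty/|f|_2$ and ${\rm fr}(f)=(|A^4f|_2/|f|_2)^{1/4}$. Since $\nu(Q_k)$ is comparable to $2^{-3k}$, the norm $|q_k|_2$ is comparable to $2^{-3k/2}$. Scaling and (5) give the following upper bounds, up to a constant factor:
\begin{equation}
\begin{array}{c|ccc}
 & q_k,\ h_k & u_k,\ c_l\ \ (k(l)=k) & g_{k,i}\\ \hline
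{\rm ht} & 2^{3k/2} & k & k^7\\
{\rm fr} & 2^k & k^2 & k^{14}
\end{array} \tag{8}
\end{equation}

\pp{4.2 The field $K_J$.} Let $r_k=1+\lceil2^kk^{-9}\rceil$, so that $2^kk^{-9}\leq r_k-1\leq C2^kk^{-9}$. Define isometries
\[
S_kF=k^{-6}\sum_{1\leq i\leq k^{12}}u_k^{\ot r_k}\ot g_{k,i}\ot h_{k+1}\ot F\ot h_{k+1}\ot g_{k,i}\ot u_k^{\ot r_k}.
\]
For $l$ of level $k$ and $2\leq j<k$ put
\[
\eta_l^k=u_k^{\ot r_k}\ot c_l\ot u_k^{\ot r_k},\qquad \eta_l^j=S_jS_{j+1}\cdots S_{k-1}\eta_l^k .
\]
These are real unit vectors, invariant under reversal.

Let $J=(J_{l'l})_{l,l'\geq0}$ be a real antisymmetric matrix such that
\begin{equation}
J_{l'l}=0\ \mbox{ if }|l-l'|>2,\qquad |J_{l'l}|\leq C(l+1)^2. \tag{9}
\end{equation}
A {\it link} of level $k$ is a pair $l<l'\leq l+2$ with $k(l)=k$. There are four of them, and $k(l')$ is $k$ or $k+1$. To a link we attach the tensor
\[
\xi=q_k\ot\eta_{l'}^k\ot q_k\ot\eta_l^k .
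\]
A gap between two factors $u_k$ gets the charge $1/(2r_k-2)$ if it lies in $\eta_l^k$, and the opposite charge if it lies in $\eta_{l'}^k$. All other gaps have charge zero. So $\eta_l^k$ carries total charge $1$ and $\eta_{l'}^k$ carries $-1$. Set
\[
\kappa_{ll'}=\sum_x\gamma_x\xi_x,\qquad K_J=\Big(0,\ \sum_{\rm links}J_{l'l}\,\kappa_{ll'}\Big).
\]

\pp{4.3 Proposition.} {\it The series converges in $L^2$, its partial sums are in $H^4$, $K_J\in\cV$, and}
\begin{equation}
E_m(K_J)=O(m^{-7/2}(\log m)^{13}). \tag{10}
\end{equation}

{\bf Proof.} The reflection of the circle which fixes the slots of $c_l$ and $c_{l'}$ preserves $\xi$ and the charges. Hence $\kappa_{ll'}$ is selfadjoint, and $(0,\kappa_{ll'})\in\cV$ by Lemma 3.2.

For an elementary tensor $z=z_1\ot\dots\ot z_p$, Minkowski's inequality in $L^8$ of the joint spectral measure of the copies of $A$ gives
\[
|(N+1)^4z|_2\leq|z|_2\Big(\sum_x{\rm fr}(z_x)\Big)^4 .
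\]
Now $\xi$ is either elementary, or $k^{-6}$ times a sum of $k^{12}$ elementary tensors. Each of these tensors has norm $|q_k|_2^2\leq C2^{-3k}$. By (8), each has $\sum{\rm fr}(z_x)\leq C(2^k+r_kk^2+k^{14})\leq C2^k$. Therefore
\[
|(N+1)^\sigma\xi|_2\leq Ck^62^{(\sigma-3)k}\qquad(\sigma=0,4).
\]
Each rotation $\xi_x$ is odd in exactly two slots and even in the others, and the same is true of $(N+1)^\sigma\xi_x$. At most two rotations have the same pair of odd slots, and vectors with different pairs are orthogonal. Hence
\[
|(N+1)^\sigma\kappa_{ll'}|_2^2\leq2\sum_x\gamma_x^2\,|(N+1)^\sigma\xi|_2^2=\frac{2}{r_k-1}\,|(N+1)^\sigma\xi|_2^2 .
\]
Using (9) we get $|(N+1)^\sigma J_{l'l}\kappa_{ll'}|_2\leq Ck^{13}2^{(\sigma-7/2)k}$ for $\sigma=0,4$. This proves convergence, and
\[
E_m(K_J)\leq Cm^{-4}\sum_{2^k\leq m}k^{13}2^{k/2}+C\sum_{2^k>m}k^{13}2^{-7k/2},
\]
which gives (10). \qed

\medskip Of the exponent $7/2$, the part $3$ comes from the two factors $q_k$ at the edges of the spectrum. The part $1/2$ comes from spreading a unit charge over about $2^k$ gaps.

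\pp{4.4 The principal part.} A {\it cell} is a subspace $L^2(X_1\times\dots\times X_p)\subset\cE^{\ot p}$, where $X_1,\dots,X_p$ are colours. Let $\cD$ be the algebraic sum of all cells. By a {\it term} of level $k$ we mean a nonzero operator $T=J_{l'l}T_{xy}$ coming from a link of level $k$. A term vanishes unless its input has one definite sequence of colours, and its output has a definite sequence of colours too. Since $\gamma(y,x)=-\gamma(x,y)\neq0$, both arcs contain a charged gap. So both sequences contain the colour $U_k$.

It follows that only finitely many terms act on a given cell. By 3.1 and 3.2, $\oD_{K_J}=\sum_T\widehat T$ on the elementary tensors of bounded functions in a cell. This sum is bounded on the cell, so the equality holds on $\cD$. Moreover $\cD$ is a core for $\oD_{K_J}$. To see this, cut off each slot of a polynomial tensor to an increasing finite union of colours, and use bounded convergence in (7).

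The two terms of a link for which $x$ and $y$ are the slots of $q_k$ will be called {\it principal}. Their sum is
\begin{equation}
J_{l'l}\ q_k\ot\big(|\eta_{l'}^k\ra\la\eta_l^k|-|\eta_l^k\ra\la\eta_{l'}^k|\big)\ot q_k , \tag{11}
\end{equation}
where $q_k$ acts by multiplication and $|\eta\ra\la\eta'|$ is the rank one operator taking $\eta'$ to $\eta$. On $\cD$ we write
\[
\oD_{K_J}=B+L,
\]
where $B$ collects the principal terms and $L$ all the others. By (11) $B$ is antisymmetric, and hence so is $L$.

Give the colours the {\it weights}
\[
\omega(Q_k)=k^{-2},\qquad\omega(U_k)=k^{-2}r_k^{-1},\qquad\omega(Z_k)=4\sum_{j>k}j^{-2},
\]
and weight $0$ otherwise. Let $\Lambda$ act on each cell as $1$ plus the total weight of its slots. Both $\eta_l^k$ and $\eta_{l'}^k$ have total weight $2k^{-2}+\omega(Z_k)$. Thus $B$ preserves the eigenspaces of $\Lambda$, and the total weight of $\xi$ is bounded independently of the link.

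\pp{4.5 Proposition.} {\it Each term $T$ shifts the eigenvalues of $\Lambda$ by a constant $\Delta_T$, with $|\Delta_T|\leq C$. The norm of $\widehat T$ on the eigenspace of $\lambda$ is at most $c_T\min(\lambda,\lambda+\Delta_T)$, where the sum of the $c_T$ over all non-principal terms is finite. In particular $L$ satisfies the hypotheses of Lemma {\rm1.3b)}.}

\medskip{\bf Proof.} The number $\Delta_T$ is the difference of the weights of two arcs of $\xi$, so it is bounded. Suppose that the input and the output of $T$ each contain a slot of weight at least $\delta>0$, say in positions $i$ and $i'$. Let $\Pi_p$ be the projection onto the cells which have a $p$-th slot of weight at least $\delta$. Then $\sum_p\Pi_p\leq\Lambda/\delta$, and so
\[
|\la\widehat TF,F'\ra|\leq\|T\|\sum_{p\geq0}|\Pi_{p+i}F|_2\,|\Pi_{p+i'}F'|_2
\leq\|T\|\,\delta^{-1}|\Lambda^{1/2}F|_2\,|\Lambda^{1/2}F'|_2 .
\]
Since $\Delta_T$ is bounded and $\Lambda\geq1$, we may take $c_T=C\|T\|/\delta$.

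Fix a link of level $k$. Its tensor $\xi$ has at most $Cr_k$ slots. At most four of them are occupied by $q_k$ or $h_{k+1}$, and we call these {\it edge} slots. We have $|\gamma(y,x)|\leq1$. Estimating each elementary summand of $\xi$ separately gives
\[
\|T\|\leq Ck^2\cdot k^6\cdot2^{-3k}\,\max{\rm ht}(z_x)\,{\rm ht}(z_y),
\]
the maximum being over the summands. There are four kinds of non-principal pairs $x,y$.

(i) Neither is an edge slot. There are at most $Cr_k^2$ such terms, and $\|T\|\leq Ck^{22}2^{-3k}$ by (8). By 4.4 we may take $\delta=\omega(U_k)$. The contribution to $\sum c_T$ is at most $Ck^{24}r_k^32^{-3k}\leq Ck^{-3}$.

(ii) Exactly one is an edge slot. There are at most $Cr_k$ such terms, and $\|T\|\leq Ck^{15}2^{-3k/2}$. The edge slot is present in both the input and the output, so we may take $\delta=(k+1)^{-2}$. The contribution is at most $Ck^82^{-k/2}$.

(iii) Both are slots of $h_{k+1}$. One of the two arcs between them is $\eta_{l'}^{k+1}$, which has no charge. So $T_{xy}=0$.

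(iv) One is a slot of $q_k$ and the other a slot of $h_{k+1}$. On the circle, the two slots of $g_{k,i}$ separate the $q_k$'s from the $h_{k+1}$'s. So one of them is in the input arc and the other in the output arc. Between its end slots $T_{xy}$ is therefore $\gamma(y,x)k^{-6}\sum_i|\phi_i\ra\la\psi_i|$, where $(\phi_i)$ and $(\psi_i)$ are orthogonal families and $|\phi_i|_2|\psi_i|_2=|q_k|_2$. Hence
\[
\|T\|\leq Ck^2\,\|q_k\|_\infty\|h_{k+1}\|_\infty\,k^{-6}|q_k|_2\leq Ck^{-4}.
\]
There are at most eight such terms, and again $\delta=(k+1)^{-2}$. The contribution is at most $Ck^{-2}$.

All these bounds are summable in $k$. The last assertion follows from Lemma 1.3a). \qed

\section{Failure of exponentiation}

\pp{5.1} Let $(\varphi_l)_{l\geq0}$ be the standard basis of $\ell^2$. For $j\geq2$ let $\cC_j$ be the algebraic span of the $\varphi_l$ of level at least $j$, and let $J_j$ be the compression of $J$ to $\cC_j$. Thus $J_2=J$, and $J-(0\oplus J_j)$ is an antisymmetric matrix with finitely many nonzero entries.

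\pp{Proposition.} {\it The space $\cD$ is an algebraic orthogonal sum, independent of $J$, of $B$-invariant algebraic tensor products
\[
\cK\ot\cC_{j_1}\ot\dots\ot\cC_{j_d}\qquad(d\geq0),
\]
where the $\cK$ are Hilbert spaces. On such a summand $\Lambda$ is scalar and
\begin{equation}
B=\sum_{1\leq i\leq d}1\ot\dots\ot J_{j_i}\ot\dots\ot1+Y, \tag{12}
\end{equation}
where $Y$ is bounded, antisymmetric, and depends on only finitely many entries of $J$. There is a nonzero summand of the form $\cK\ot\cC_2$.}

\medskip{\bf Proof.} Call a slot of a cell a {\it centre} if its colour is one of the $Z_k$. The operator $B$ preserves the number of centres, so we fix this number. For $l,l'$ of level at least $j$, let $V_{l'l}^j(i)$ be the operator
\[
1_{Q_j}\ot|\eta_{l'}^j\ra\la\eta_l^j|\ot1_{Q_j}
\]
applied to the string of slots whose middle is the $i$-th centre. We call this string its {\it window}. The operator is zero on cells in which the window does not fit or has the wrong colours. Let $\widetilde V_{l'l}^j(i)$ be the same operator with $q_j$ in place of $1_{Q_j}$. By (11),
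\[
B=\sum_iB(i),\qquad B(i)=\sum_{l,l'}J_{l'l}\,\widetilde V_{l'l}^{\min(k(l),k(l'))}(i).
\]

We first check that operators belonging to different centres commute. Order the colours by $Q_2<U_2<G_2<Q_3<U_3<\cdots$. A correctly coloured window contains only one centre. Going from the centre to either end, its colours are nonincreasing, and the last step is strict. If two such windows about different centres overlap, the colours on the overlap are both nonincreasing and nondecreasing. So the overlap is a single common end slot, on which both operators act by multiplication. This applies to input and output windows alike. Hence neither operator can create or destroy a correctly coloured window for the other, and the two commute.

Now fix $i$ and omit it from the notation. The $c_l$ are orthonormal, and $\eta_l^{j-1}$ contains $\eta_l^j$ between two factors $h_j$. It follows that
\[
V_{ab}^jV_{a'b'}^{j'}=\delta_{ba'}V_{ab'}^{\min(j,j')} .
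\]
Put $W_{ab}^j=V_{ab}^j-V_{ab}^{j-1}$, where $V^1=0$ and $a,b$ have level at least $j$. For each $j$ the $W^j_{ab}$ form a system of matrix units, and the projections $P^j=\sum_aW_{aa}^j$ are mutually orthogonal. Since $q_kh_k=h_k$, we have $\widetilde V_{ab}^kV_{bb}^{k-1}=V_{aa}^{k-1}\widetilde V_{ab}^k=V_{ab}^{k-1}$. Therefore
\[
\widetilde V_{ab}^k=W_{aa}^k\widetilde V_{ab}^kW_{bb}^k+\sum_{j<k}W_{ab}^j .
\]
So $B(i)$ commutes with the $P^j$ and vanishes on the range of $P^0=1-\sum_{j\geq2}P^j$. On the range of $P^j$ it equals $\sum J_{ab}W_{ab}^j$, apart from a bounded antisymmetric correction coming from the four links of level $j$.

The systems of matrix units for different centres commute. Hence the range of $\prod_iP^{j_i}(i)$ is the tensor product of a multiplicity space with the completions of the $\cC_{j_i}$ for which $j_i\neq0$. The multiplicity space is the range of the projection obtained by replacing each such $P^{j_i}(i)$ with its first diagonal matrix unit. The diagonal matrix units preserve cells, and only finitely many of them are nonzero on a given cell. All the matrix units take cells into cells and commute with $\Lambda$. Splitting each multiplicity space according to cells now gives the stated decomposition of $\cD$. Finally, the vectors $h_2\ot\eta_l^2\ot h_2$ lie in a summand $\cK\ot\cC_2$. \qed

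\pp{5.2 Theorem.} {\it There is a matrix $J$ satisfying {\rm(9)} for which $D_{K_J}$ is forward complete but not essentially skew-adjoint.}

\medskip{\bf Proof.} Identify $\varphi_l$ with the Laguerre function $L_l(x)e^{-x/2}\in L^2(0,\infty)$, and put
\[
J\varphi=x^2\varphi'+x\varphi .
\]
This operator is real and antisymmetric. Condition (9) follows from the recurrences
\begin{align*}
x\varphi_l&=-(l+1)\varphi_{l+1}+(2l+1)\varphi_l-l\varphi_{l-1},\\
2x\varphi_l'&=(l+1)\varphi_{l+1}-\varphi_l-l\varphi_{l-1}.
\end{align*}
Suppose $\bar g$ is orthogonal to $(1-J)\cC_2$. The function
\[
z\mapsto\int_0^\infty g(x)(1+zx^2-x)e^{-zx}dx
\]
is holomorphic for $\re z>0$, and all its derivatives vanish at $z=1/2$. So it is zero. By uniqueness of Laplace transforms, $g+x(xg)'=0$ in the sense of distributions on $(0,\infty)$. Thus $g$ is a multiple of $x^{-1}e^{1/x}$, and since $g\in L^2$ it is zero. Hence $J$ is forward complete. On the other hand, $v=x^{-1}e^{-1/x}$ is in $L^2$, and integration by parts gives $J^*v=-v$.

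By the permanence properties in 1.2, every $J_j$ is forward complete, and by (12) so is $B$. By Proposition 4.5 and Lemma 1.3b), so is $B+L$. Since $\cD$ is a core, $D_{K_J}$ is forward complete.

Take a unit vector $\zeta\in\cK$ in a summand $\cK\ot\cC_2$, and let $F=\zeta\ot v$. By (12), $B^*F=-F-YF$. The vector $F$ is an eigenvector of $\Lambda$, and by 4.5 the operator $L$ extends antisymmetrically to all such vectors. Hence $F$ is in the domain of $(B+L)^*=D_{K_J}^*$, and
\[
\re\la D_{K_J}^*F,F\ra=\re\la-F-YF-LF,F\ra=-1 .
\]
So $\oD_{K_J}$ is not skew-adjoint. \qed

\pp{5.3 Theorem.} {\it There is a matrix $J$ satisfying {\rm(9)} for which $K_J$ is the velocity of two different automorphism groups.}

\medskip{\bf Proof.} Let $(Jv)_l=l^2v_{l-1}-(l+1)^2v_{l+1}$. For $\e=0,1$ define a sequence $v^\e$, supported on the integers of the parity of $\e$, by
\[
v^\e_\e=1,\qquad(l+1)^2v^\e_{l+1}=l^2v^\e_{l-1}\quad(l\geq1).
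\]
Since $l(l+2)\leq(l+1)^2$, the numbers $(l+1)v_l^\e$ are bounded. So $v^\e\in\ell^2$. We have $J^*v^0=0$ and $J^*v^1=\varphi_0$, whence
\begin{equation}
\la J^*v^\e,v^\e\ra=0,\qquad\la J^*v^1,v^0\ra+\la v^1,J^*v^0\ra=1. \tag{13}
\end{equation}
In particular neither $v^\e$ is in the domain of $\overline J$. The deficiency indices of $J$ are at most $1$, because $J^*v=\pm v$ determines $v$ from $v_0$. Hence the restriction $J^\e$ of $-J^*$ to $\cC_2+{\mathbb C}v^\e$ is essentially skew-adjoint.

In each summand of 5.1, enlarge every $\cC_j$ by the corresponding tail of $v^\e$, and use the compressions of $J^\e$ in (12). This defines an essentially skew-adjoint extension $B^\e$ of $B$, on a space $\cD^\e$ spanned by eigenvectors of $\Lambda$. By 4.5 and Lemma 1.3b), applied with both signs, the closure $X^\e$ of $B^\e+L$ is skew-adjoint. It extends $\oD_{K_J}$. If $X^0$ and $X^1$ were equal, antisymmetry on the vectors $\zeta\ot v^0$ and $\zeta\ot v^1$ would contradict (13).

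It remains to see that $X^\e$ generates automorphisms. Let $J^{[m]}$ be the compression of $J$ to the indices $l\leq m$, extended by zero, and let $m\to\infty$ through the parity of $\e$. The field of $J^{[m]}$ lies in $H^4$, so it exponentiates by Theorem 2.4. Let $X_m$ be its generator, equal to $B^{[m]}+L^{[m]}$ on $\cD$. Because of the parity of $m$, the matrix $J^{[m]}$ takes the truncation of $v^\e$ at $m$ exactly to $J^\e v^\e$. By 4.5, $L^{[m]}\to L$ in norm on each eigenspace of $\Lambda$.

So if $F\in\cD^\e$, truncating all its $\ell^2$-factors at $m$ gives $F_m\in\cD$ with $F_m\to F$ and $X_mF_m\to X^\e F$. As $\cD^\e$ is a core, the resolvents of $X_m$ converge strongly to those of $X^\e$. Hence $\exp(tX_m)\to\exp(tX^\e)$ strongly for all real $t$. As in 1.2 the limits restrict to endomorphisms of $M$. They form a group, so they are automorphisms. \qed

\pp{5.4} Both examples extend to $n>2$ by taking $K_j=0$ for $j>2$. Indeed $M=W^*(s_1,s_2)*W^*(s_3,\dots,s_n)$, and $\cP$ is the sum of ${\mathbb C}1$ and the alternating tensor products of centred polynomials from the two factors. On each of these, $D_K$ is the sum of its actions on the tensor factors from $W^*(s_1,s_2)$. So $K\in\cV$, and forward completeness is inherited by 1.2. The operator for $n=2$ is a direct summand, so the failure of essential skew-adjointness is inherited too. The two groups of 5.3 extend as $\alpha_t*{\rm id}$.

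Next let $K$ be any field satisfying the estimate (10). Then $K\in H^\sigma$ for all $\sigma<7/2$, and its entries lie in $C^*(s_1,\dots,s_n)$. Let $f_i$ $(i\geq1)$ be the part of an entry of $K$ with degrees in $(2^i,2^{i+1}]$. From (1) and (2) we get
\[
\|\partial_jf_i\|\leq\sum_mm^3|f_i^{(m)}|_2\leq Ci^{13},\qquad
|\partial_jf_i|_2\leq2^{(i+1)/2}|f_i|_2\leq Ci^{13}2^{-3i}.
\]
By H\"older's inequality $|\partial_jf_i|_p\leq Ci^{13}2^{-6i/p}$ for $2\leq p<\infty$, and this is summable in $i$. So all free difference quotients of $K$ belong to $L^p(M\bar\ot M^{op})$ for every $p<\infty$.

\pp{5.5} Lemma 1.2, Theorem 2.4, Proposition 4.3 and 5.2--5.4 together give our main result.

\pp{Theorem.} {\it Let $s_1,\dots,s_n$ be a semicircular system, $2\leq n<\infty$, and let $M=W^*(s_1,\dots,s_n)$.

{\rm a)} Every $K\in\cV$ with $E_m(K)=O(m^{-7/2})$ exponentiates. The resulting group is the only automorphism group of $M$ with velocity $K$. It preserves $C^*(s_1,\dots,s_n)$, and the velocity is attained in operator norm.

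{\rm b)} There are two fields in $\cV$ with $E_m=O(m^{-7/2}(\log m)^{13})$, with entries in $C^*(s_1,\dots,s_n)$ and with free difference quotients in all $L^p$, $p<\infty$, which behave as follows. The first generates a semigroup of non-surjective endomorphisms of $M$ and is the velocity of no automorphism group. The second is the velocity of at least two automorphism groups.

{\rm c)} For $\sigma\geq0$, each of the following statements holds if and only if $\sigma\geq7/2$:

{\rm(i)} every $K\in\cV\cap H^\sigma$ exponentiates;

{\rm(ii)} every $K\in\cV\cap H^\sigma$ is the velocity of at least one automorphism group;

{\rm(iii)} every $K\in\cV\cap H^\sigma$ is the velocity of at most one automorphism group.}

\pp{5.6 Remark.} The fields in b) are exceptional in the sense of category. By Lemma 1.2, $K$ exponentiates iff for each word $w$, each $m\geq1$ and each sign there is $P\in\cP$ with $|(1\pm D_K)P-e_w|_2<1/m$. These are countably many open conditions on $K$, and polynomial fields satisfy them. So for every $\sigma\geq0$ the fields which exponentiate form a dense $G_\delta$ in $\cV\cap H^\sigma$.

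\bigskip
\begin{center}{\bf References}\end{center}
\begin{description}
\item{[1]} M.~Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture. {\it Ann. of Math.} {\bf 107} (1978), 287--296.

\item{[2]} N.~I.~Akhiezer, {\it The Classical Moment Problem}. (Oliver and Boyd, 1965).

\item{[3]} H.~Bahouri and J.-Y.~Chemin, \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides. {\it Arch. Rational Mech. Anal.} {\bf 127} (1994), 159--181.

\item{[4]} P.~Biane and R.~Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space. {\it Probab. Theory Related Fields} {\bf 112} (1998), 373--409.

\item{[5]} M.~Bo\.zejko, Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$. {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 2} (1999), 203--220.

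\item{[6]} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} {\bf 98} (1989), 511--547.

\item{[7]} K.-J.~Engel and R.~Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations}. (Springer, 2000).

\item{[8]} H.~Ito and A.~Miyagawa, A note on free divergence-free vector fields. arXiv:2311.15550.

\item{[9]} D.~Jekel, W.~Li and D.~Shlyakhtenko, Tracial smooth functions of non-commuting variables and the free Wasserstein manifold. arXiv:2101.06572.

\item{[10]} OpenAI, An isomorphism of the free group factors. Preprint (2026), github.com/openai/math.

\item{[11]} R.~T.~Powers, An index theory for semigroups of $*$-endomorphisms of $B(H)$ and type II$_1$ factors. {\it Canad. J. Math.} {\bf 40} (1988), 86--114.

\item{[12]} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics, II}. (Academic Press, 1975).

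\item{[13]} D.~Shlyakhtenko, Lower estimates on microstates free entropy dimension. arXiv:0710.4111.

\item{[14]} D.~Shlyakhtenko, On the isomorphism of semicircular algebras. arXiv:2610.19590.

\item{[15]} D.~Voiculescu, Cyclomorphy. arXiv:math/0105096.

\item{[16]} D.~Voiculescu, A hydrodynamic exercise in free probability: setting up free Euler equations. arXiv:1902.02442.
\end{description}
\end{document}
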